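# INFINITESIMAL SYMMETRIES FOR IMPLICIT WEBS OF CODIMENSION ONE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work in the complex analytic category. Let $n\ge 2$, $d\ge n+1$ and $\mathcal O=\mathbb C\{x_1,\dots,x_n\}$. An *implicit $d$-web of codimension one* $\mathcal W(d,n)$ is presented by a differential equation
$$F(x,p)=\sum_{|\nu|=d}a_\nu(x)\,p^\nu=0,\qquad p_a=dx_a,$$
with relatively prime $a_\nu\in\mathcal O$, subject to the following condition. There is a nonzero reduced $\delta\in\mathcal O$ such that $F=\omega_1\cdots\omega_d$ near each point outside the *discriminant locus* $|\Delta|=\{\delta=0\}$. Here the $\omega_i$ are integrable 1-forms in general position: any $n$ of them are independent at every point. Germs are represented on a small polydisc. For $n=2$ this is a first order equation $F(x,y,y')=0$ of degree $d$.

A *symmetry* is a vector field $X$ with $\mathcal L_X\omega_i\wedge\omega_i=0$ for all $i$. Symmetries form a sheaf $\mathcal S$ of Lie algebras. The web is *parallelizable* if, in suitable local coordinates, each foliation consists of parallel hyperplanes. It is then preserved by the Lie algebra $\mathfrak b_n=\mathbb C\ltimes\mathbb C^n$ of homotheties and translations.

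Élie Cartan [C-1908] found that $\dim\mathcal S\in\{0,1,3\}$ for a planar 3-web, and the same gap holds for planar $d$-webs (*cf.* [MPP-2006], [Hé-2017]). Vladislav Goldberg and Valentin Lychagin [GL-2006] studied infinitesimal rigidity of planar 3-webs through differential invariants. For $(d,n)=(3,2)$, Alain Hénaut [Hé-2017, Theorem 2] realizes $\mathcal S$ as the horizontal sections of a meromorphic connection of rank 3. He also states that $\dim\mathcal S$ is the corank of an explicit matrix $(k_{m\ell})$, which involves the derivatives of order at most 4 of the coefficients of $F$. (A later version is [Hé-2022]; the statements discussed here are those of the preprint.) For non-parallelizable webs with $d=n+1$, Jean-Paul Dufour [Du-2017] proves $\dim\mathcal S\le n$ and states that $\mathcal S$ is a direct product of copies of $\mathfrak{sl}_2$, $\mathfrak b_1$ and $\mathbb C$.

We give a sharp form of Hénaut's theorem for every $n$ and $d$. In Paragraph 2, $\mathcal S$ is described by a connection of rank $n+1$, and $\dim\mathcal S$ is the corank of an explicit matrix of differential order
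$$q_n=\max(n+2,\,5).$$
In Paragraph 3 we prove, for each pair $(d,n)$, that no criterion of lower order exists. In particular the matrix $(k_{m\ell})$ has to be enlarged: we give a planar 3-web without symmetry for which it has corank 1.

In Paragraph 4 we determine, for each $(d,n)$, all the Lie algebras which occur as $\mathcal S$. The list contains algebras missing from [Du-2017]. It shows that Cartan's gap, the absence of the value $\dim\mathcal S=n$, holds exactly when $n=2$, or $n\ge4$ and $d\ge n+2$. Paragraph 5 gives a necessary and sufficient condition for the connection of a parallelizable web to be regular singular.

## 2. The connection of symmetries and the dimension of $\mathcal S$

Outside $|\Delta|$ the $\omega_i$ are pairwise coprime linear forms in $p$. Hence $X=\sum X_a\partial_a$ is a symmetry if and only if $\mathcal L_XF$ is a multiple of $F$. For an $n\times n$-matrix $A$, put
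$$\Phi(A)=\sum_{a,b}A_{ab}\,p_b\,\frac{\partial F}{\partial p_a}.$$
Then $\Phi(I)=d\cdot F$ and $\mathcal L_XF=\sum_cX_c\,\partial_cF+\Phi(J)$, where $J_{ab}=\partial_bX_a$.

The linear map $\Phi$, with values in the forms of degree $d$, is injective at every point outside $|\Delta|$. Indeed, if $\Phi(A)=0$, coprimality shows that each $\omega_i$ is an eigenvector of ${}^tA$. General position forces $A$ to be scalar, hence zero.

We use two kinds of left inverse $\Lambda$ of $\Phi$.

- Each maximal minor $m_j\not\equiv0$ of $\Phi$ gives a left inverse $\Lambda_j$ by Cramer's rule. The entries of $m_j\Lambda_j$ are polynomials in the $a_\nu$.
- By the Nullstellensatz, $\delta^N=\sum c_jm_j$ for some $N$ and some $c_j\in\mathcal O$. Then $\delta^{-N}\sum c_jm_j\Lambda_j$ is a left inverse with poles only on $|\Delta|$.

Fix $\Lambda$ of either kind. Let $B_c$ be the trace-free part of $\Lambda(\partial_cF)$, and let $C_c=\partial_cF-\Phi\Lambda(\partial_cF)\in\operatorname{Ker}\Lambda$. The space of forms of degree $d$ is $\operatorname{Im}\Phi\oplus\operatorname{Ker}\Lambda$. Therefore, away from the poles, $X$ is a symmetry if and only if
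$$(\mathcal S)\qquad \partial_bX_a=f\,I_{ab}-\beta_{ab}\quad(1\le a,b\le n),\qquad\quad \sum_cX_c\,C_c=0,$$
where $f=\frac1n\operatorname{div}X$ and $\beta_{ab}=\sum_c(B_c)_{ab}X_c$.

For each $b$, take $a\equiv b+1 \pmod n$. The identity $\partial_b\partial_aX_a=\partial_a\partial_bX_a$ gives
$$\partial_bf=\partial_b\beta_{aa}-\partial_a\beta_{ab}.$$
Expand the right-hand side and eliminate the derivatives of $X$ by means of $(\mathcal S)$. Together with the differential part of $(\mathcal S)$, this yields a system
$$\nabla s:=ds+\Gamma s=0,\qquad s=s(X)={}^t(f,X_1,\dots,X_n),\qquad \Gamma=\sum_b\Gamma^b\,dx_b.$$
It defines the *connection of symmetries* $(E,\nabla)$, of rank $n+1$. We index rows and columns from $0$ to $n$, so that $\Gamma_{a0}=-dx_a$ for $a\ge1$.

Let $K_0,\dots,K_n$ be the rows of the curvature $K=d\Gamma+\Gamma\wedge\Gamma$. The *components* of $K_a$ are the row vectors which are the coefficients of the $dx_b\wedge dx_c$. For a row vector $R$, put $\nabla_bR=\partial_bR-R\,\Gamma^b$. We define matrices $M_q$ with $n+1$ columns as follows.

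- The rows of $M_1$ express the equations $\sum X_cC_c=0$, one for each monomial in $p$.
- The rows of $M_{q+1}$ are the rows $R$ of $M_q$ and all the $\nabla_bR$. To these we add the components of $K_1,\dots,K_n$ if $q=1$, and those of $K_0$ if $q=2$.

Suppose $\Lambda$ is given by Cramer's rule. Then rows $1,\dots,n$ of $\Gamma$ have differential order at most 1 in the $a_\nu$, and row $0$ has order at most 2. So the entries of $M_q$ are universal rational functions of the derivatives of order at most $q$ of the $a_\nu$. By *corank* we mean $n+1$ minus the generic rank.

**Theorem 1.** *For any implicit web $\mathcal W(d,n)$ the following properties hold.*

*a) Outside $|\Delta|$ the sheaf $\mathcal S$ is a local system. The connection $(E,\nabla)$ can be chosen with poles only on $|\Delta|$, and then $\mathcal S=\operatorname{Ker}\nabla\cap\operatorname{Ker}M_1$ outside $|\Delta|$.*

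*b) For either choice of $\Lambda$, we have $\dim\mathcal S=\operatorname{corank}M_{q_n}$, where $q_n=\max(n+2,5)$.*

*c) If the web is parallelizable, then $\mathcal S\simeq\mathfrak b_n$. Otherwise no nonzero symmetry vanishes at a point outside $|\Delta|$, and $\dim\mathcal S\le n$.*

*Proof.* a) Take $\Lambda$ of the second kind. The description of $\mathcal S$ was obtained above. Consider a ball disjoint from $|\Delta|$ and a germ of solution at any point $z$ of this ball. Integrating $\nabla s=0$ along the segments issuing from $z$ extends the germ analytically to the ball. The extension satisfies all the equations by the identity theorem. Hence $\mathcal S$ is a local system of rank at most $n+1$.

b) Let $\mathcal N_q$ be the span of the rows of $M_q$ over the field of meromorphic functions. By the Leibniz rule,
$$\mathcal N_{q+1}=\mathcal N_q+\sum_b\nabla_b\mathcal N_q\tag{1}$$
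for $q\ge3$. For $a\ge1$, row $a$ of the Bianchi identity $dK=K\wedge\Gamma-\Gamma\wedge K$ reads
$$dx_a\wedge K_0=(dK_a-K_a\wedge\Gamma)+\sum_{c\ge1}\Gamma_{ac}\wedge K_c.$$
The coefficients of the right-hand side lie in $\mathcal N_2+\sum\nabla_b\mathcal N_2$. If $n\ge3$, every component of $K_0$ appears on the left for some $a$, so (1) also holds for $q=2$.

Thus (1) holds for all $q\ge q_n-n$. From this index on, the sequence $\mathcal N_q$ is either zero, or starts with positive dimension and increases strictly until it becomes stationary. Its dimension is at most $n+1$, so it is stationary from $q_n$ on.

Consequently $\mathcal N_{q_n}$ is stable under the $\nabla_b$, and it contains the rows of $M_1$ and all components of $K$. Near a generic point, $\operatorname{Ker}M_{q_n}$ is therefore a subbundle preserved by $\nabla$ on which the curvature vanishes. By the Frobenius theorem it has a basis of horizontal sections, and these are symmetries. Conversely, a symmetry satisfies $M_1s=0$ and $Ks=0$. Since $\partial_b(Rs)=(\nabla_bR)s$ for horizontal $s$, it satisfies $M_qs=0$ for all $q$.

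c) A parallelizable web has $\mathcal S\supset\mathfrak b_n$, with equality by dimension. Suppose that a nonzero symmetry $X$ vanishes at $z\notin|\Delta|$. A horizontal section is determined by its value at $z$, so $f(z)\ne0$, and the linear part of $X$ is $f(z)I$. By Poincaré's linearization theorem, $X$ is a constant multiple of the radial field in suitable coordinates. Each field of hyperplanes $\operatorname{Ker}\omega_i$ is then constant along rays, hence constant by continuity at $z$. So the web is parallelizable. ∎

**Remark 1.** Differentiating integrability conditions until the rank stabilizes is a classical device; see [DL-2017] for its use with abelian relations. For $d=n+1$, part c) is in [Du-2017]. The proof of Theorem 1 uses general position only through the injectivity of $\Phi$.

**Remark 2.** For $(d,n)=(3,2)$ the map $\Phi$ is invertible, so $M_1=0$. Moreover $K_1=K_2=0$ by construction. Up to a meromorphic change of basis, $(E,\nabla)$ is Hénaut's connection, and the rows of his matrix $(k_{m\ell})$ span $\mathcal N_4$. Theorem 1 uses $\mathcal N_5$.

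## 3. Optimality of the order of differentiation

Two webs have the *same $q$-jet* at a point if they admit presentations with the same $q$-jet there. This does not depend on the coordinates.

**Theorem 2.** *For all $n\ge2$ and $d\ge n+1$ there is a nonsingular $\mathcal W(d,n)$ with $\mathcal S=0$ which has, at each of its points, the same $(q_n-1)$-jet as a germ of $d$-web with a nonzero symmetry.*

*Hence every system of differential equations of order less than $q_n$ in the $a_\nu$ which is satisfied by all webs with $\mathcal S\ne0$ is also satisfied by a web with $\mathcal S=0$.*

*Proof.* The second assertion follows from the first, which we prove in two cases.

• *The case $n=2$.* Take distinct constants $\lambda_1,\dots,\lambda_d$ and the forms $\omega_i=dy-p_i\,dx$ with slopes
$$p_i=y^2+x+\lambda_i.\tag{2}$$
The field $\alpha\partial_x+\beta\partial_y$ is a symmetry if and only if
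$$\alpha_y\,p_i^2+(\alpha_x-\beta_y)\,p_i+\alpha+2y\beta-\beta_x=0\qquad(1\le i\le d).$$
As $d\ge3$, this means $\alpha_y=0$, $\beta_y=\alpha_x$ and $\beta_x=\alpha+2y\beta$. Thus $\beta=\alpha'(x)y+c(x)$ and
$$\alpha''y+c'=\alpha+2\alpha'y^2+2cy.$$
We get successively $\alpha'=0$, $c=0$ and $\alpha=0$. So $\mathcal S=0$.

Fix a point $(x_0,y_0)$. Let $\psi_1,\psi_2$ be the solutions of $\psi''+x\psi=0$ with $(\psi_1,\psi_1')=(1,-y_0)$ and $(\psi_2,\psi_2')=(0,1)$ at $x_0$. Their Wronskian is 1. Define coordinates $(u,v)$ centred at our point by
$$u=\int_{x_0}^x\psi_1^2,\qquad y=-\frac{\psi_1'+v\psi_2'}{\psi_1+v\psi_2}.$$
Then $dy=(y^2+x)\,dx-(\psi_1+v\psi_2)^{-2}dv$. So the web is defined by the forms
$$dv+\lambda_i\big(1+v\,\phi(u)\big)^2du,\qquad \phi=\psi_2/\psi_1,\quad\phi(0)=0,\quad\phi'(0)=1.$$
Because $\phi$ is multiplied by $v$, their 4-jets at the origin depend only on the 3-jet of $\phi$.

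Let $Q(w)=c_0+c_1w+c_2w^2$ be the Taylor polynomial of degree 2 of $\sqrt{\phi'\circ\phi^{-1}}$. The solution of $\tilde\phi'=Q(\tilde\phi)^2$, $\tilde\phi(0)=0$, has the same 3-jet as $\phi$. Replace $\phi$ by $\tilde\phi$ and take $w=\tilde\phi(u)$ as a coordinate. The new web is defined by the forms
$$\frac{Q(w)\,dv}{(1+vw)^2}+\lambda_i\,\frac{dw}{Q(w)}.$$
Put $T(v)=c_0v^2-c_1v+c_2$ and $X=Q(w)\partial_w+T(v)\partial_v\neq0$. This field preserves $dw/Q$. It also preserves the first summand, because
$$Q'(w)+T'(v)=2(c_0v+c_2w)=2\,\frac{vQ(w)+wT(v)}{1+vw}.$$
So the new web has a nonzero symmetry, and it has the same 4-jet as (2).

• *The case $n\ge3$.* We use Veronese webs in the sense of [GZ-1991]. Take distinct constants $\lambda_1,\dots,\lambda_n$ and an entire function $h$. On a suitable open set of $\mathbb C^n$, let $t(x)$ be a simple root of
$$\sum_ae^{\lambda_at}x_a=h(t).\tag{3}$$
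Put $\eta_a=e^{\lambda_at}dx_a$. Then $\sum\eta_a$ is the product of $dt$ by a unit. Let $\mathcal W_h$ be defined by $\eta_1,\dots,\eta_n$, by $\sum\eta_a$, and by
$$\omega_\mu=\sum_a\frac{\eta_a}{\lambda_a-\mu}$$
for $d-n-1$ distinct values $\mu\notin\{\lambda_a\}$. These last forms are integrable, since
$$d\omega_\mu=dt\wedge\Big(\sum\eta_a+\mu\,\omega_\mu\Big)=\mu\,dt\wedge\omega_\mu.$$
The $d$ forms are in general position. Indeed, they give distinct points of the rational normal curve $\mu\mapsto\big[\sum_a\prod_{b\ne a}(\mu-\lambda_b)\,\eta_a\big]$, $\mu\in\mathbb P^1$.

A symmetry satisfies $X(x_a)=\xi_a(x_a)$ and $X(t)=\tau(t)$, so
$$\mathcal L_X\eta_a=\big(\xi_a'(x_a)+\lambda_a\tau(t)\big)\eta_a.$$
Since $X$ preserves the line spanned by $\sum\eta_a$, these $n$ factors have a common value $\kappa$. In particular $\xi_1'(x_1)-\xi_2'(x_2)=(\lambda_2-\lambda_1)\tau(t)$. As $n\ge3$, the functions $x_1,x_2,t$ are independent. So $\tau$ is constant, and then so is $\kappa$. Thus $\xi_a=(\kappa-\lambda_a\tau)x_a+c_a$ with $c_a\in\mathbb C$, and applying $X$ to (3) gives
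$$\tau h'-\kappa h=\sum_ac_ae^{\lambda_at}.\tag{4}$$
Conversely, if constants $\tau,\kappa,c_a$ satisfy (4), then $\sum\xi_a\partial_a+\tau\partial_t$ is tangent to the hypersurface (3). It multiplies every $\eta_a$ by $\kappa$, so it gives a symmetry.

Let $P=\prod_a(\partial_t-\lambda_a)$ and choose $h$ with $Ph=e^{t^2}$. Applying $P$ to (4) gives $2\tau t=\kappa$ for all $t$. Hence $\tau=\kappa=0$, all $c_a$ vanish, and $\mathcal S=0$.

Fix a point $z$ and put $t_0=t(z)$. Let $\tilde h$ be the solution of $P\tilde h=e^{2t_0t-t_0^2}$ with the same $(n-1)$-jet as $h$ at $t_0$. The two right-hand sides have the same 1-jet at $t_0$, so $h$ and $\tilde h$ have the same $(n+1)$-jet. By the implicit function theorem, $\mathcal W_h$ and $\mathcal W_{\tilde h}$ have the same $(n+1)$-jet at $z$. Finally $P(\tilde h'-2t_0\tilde h)=0$, so equation (4) for $\tilde h$ has a solution with $\tau=1$ and $\kappa=2t_0$. ∎

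**Example 1.** Take $F=(p-y^2-x)^3-1$ with $p=y'$, a 3-web of the form (2). In the notation of [Hé-2017, §3] we have $g_3=1$, $h_3=2y$ and $g_1=g_2=h_1=h_2=0$. The formulas given there yield
$$(k_{m\ell})=\begin{pmatrix}4&0&0\\8y&0&8\\0&0&0\end{pmatrix}.$$
This matrix has corank 1, although $\mathcal S=0$. So the condition $\det(k_{m\ell})=0$ of [Hé-2017, Theorem 2 b)] is necessary for the existence of a symmetry, but not sufficient. One more covariant derivative of the second row with respect to $x$ gives $(16y^2,\,8,\,32y)$, and the rank becomes 3.

## 4. Classification of the Lie algebras of symmetries

We say that a finite-dimensional Lie algebra is *of diagonal type* if it has the form
$$\mathfrak g=\mathfrak{sl}_2^{\,\ell}\times\big(\mathfrak a\ltimes(\mathfrak n_1\oplus\dots\oplus\mathfrak n_k)\big),\qquad \ell,k\ge0.$$
Here $\mathfrak a$ and $\bigoplus\mathfrak n_j$ are abelian, each $\mathfrak n_j$ is nonzero, and $[H,Y]=\chi_j(H)Y$ for $H\in\mathfrak a$ and $Y\in\mathfrak n_j$. The *weights* $\chi_j\in\mathfrak a^*$ are distinct and nonzero. The centre of $\mathfrak g$ is $\mathfrak z=\bigcap\operatorname{Ker}\chi_j\subset\mathfrak a$.

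The *blocks* of $\mathfrak g$ are the following ideals: the $\ell$ simple factors, the $\mathfrak n_j$, and $\mathfrak z$ if it is nonzero. We attach three integers to $\mathfrak g$:

- $r$ is the number of blocks;
- $\sigma$ is the sum of their dimensions;
- $\varepsilon=1$ if $\mathfrak z=0$ and some weight is outside the span of the other weights, and $\varepsilon=0$ otherwise.

**Theorem 3.** *Let $n\ge2$ and $d\ge n+1$. A Lie algebra $\mathfrak g$ is the full algebra of symmetries of a non-parallelizable $\mathcal W(d,n)$ at a nonsingular point if and only if it is of diagonal type, is isomorphic neither to $\mathbb C^n$ nor to $\mathfrak b_{n-1}$, and satisfies*
$$(r-1)(d-n)+\sigma+\varepsilon\le n.\tag{5}$$

As in [Du-2017], we start from Lie's theorem that a finite-dimensional Lie algebra of analytic vector fields in one variable is isomorphic to $0$, $\mathbb C$, $\mathfrak b_1$ or $\mathfrak{sl}_2$. The first step below is close to Karl Hofmann's study of subalgebras of codimension one [Ho-1990].

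*Proof.* Put $e=d-n\ge1$, so that (5) reads $re+\sigma+\varepsilon\le d$. The first three steps prove necessity. In them $\mathfrak g=\mathcal S_z$ for a non-parallelizable web and a point $z\notin|\Delta|$.

• *Structure of $\mathfrak g$.* Let $u_i$ be submersive first integrals of the foliations. The maps $\pi_i(X)=X(u_i)\,\partial_{u_i}$ are homomorphisms onto Lie algebras $\mathfrak g_i$ of vector fields in one variable, and $\bigcap\operatorname{Ker}\pi_i=0$.

Let $\mathfrak r$ be the radical of $\mathfrak g$ and $\mathfrak l$ a Levi factor. Each $\pi_i$ kills $\mathfrak l$ or $\mathfrak r$, so $[\mathfrak l,\mathfrak r]=0$. Each simple factor of $\mathfrak l$ embeds in some $\mathfrak g_i$, so it is $\mathfrak{sl}_2$.

When $\mathfrak g_i\simeq\mathfrak b_1$, the algebra $\mathfrak r$ acts on the line $[\mathfrak g_i,\mathfrak g_i]$ by a nonzero character $\theta_i$. The ideal $\mathfrak n=[\mathfrak r,\mathfrak r]$ embeds in the sum of these lines. It is therefore abelian, and it is a direct sum of weight spaces for nonzero characters. Choose $H\in\mathfrak r$ on which none of these characters vanishes. Then $\operatorname{ad}H$ maps $\mathfrak r$ to $\mathfrak n$ and is bijective on $\mathfrak n$. Its kernel $\mathfrak a$ in $\mathfrak r$ is a subalgebra complementary to $\mathfrak n$, and $[\mathfrak a,\mathfrak a]\subset\mathfrak a\cap\mathfrak n=0$. So $\mathfrak g$ is of diagonal type.

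• *The inequality.* For a nonzero ideal $\mathfrak k$, put $I(\mathfrak k)=\{i:\pi_i(\mathfrak k)\ne0\}$. By Theorem 1 c), the values of $\mathfrak k$ at $z$ form a space of dimension $\dim\mathfrak k$. The $\omega_i(z)$ with $i\notin I(\mathfrak k)$ vanish on this space. By general position there are at most $n-\dim\mathfrak k$ of them. Hence
$$|I(\mathfrak k)|\ge e+\dim\mathfrak k.\tag{6}$$
Distinct blocks have disjoint sets $I(\mathfrak k)$. To see this, let $\mathfrak k$ be a block and $i\in I(\mathfrak k)$.

- If $\mathfrak k$ is simple, then $\mathfrak g_i=\pi_i(\mathfrak k)\simeq\mathfrak{sl}_2$. The other blocks commute with $\mathfrak k$, so $\pi_i$ kills them.
- If $\mathfrak k=\mathfrak z$, then $\mathfrak g_i$ has a nonzero centre, so $\mathfrak g_i\simeq\mathbb C$. The other blocks lie in $[\mathfrak g,\mathfrak g]$, so $\pi_i$ kills them.
- If $\mathfrak k=\mathfrak n_j$, then $\mathfrak g_i\simeq\mathfrak b_1$ and $\theta_i|_{\mathfrak a}=\chi_j$. This determines $j$.

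Summing (6) over the blocks gives $re+\sigma\le d$.

If $\varepsilon=1$, then after renumbering there is $H\in\mathfrak a$ with $\chi_1(H)=1$ and $\chi_j(H)=0$ for $j>1$. Consider the ideal $\mathfrak k'=\mathbb CH\oplus\mathfrak n_1$. If $i\in I(\mathfrak k')\setminus I(\mathfrak n_1)$, then $\pi_i(H)$ is nonzero and central, so $\mathfrak g_i\simeq\mathbb C$. As $\mathfrak z=0$, the map $\pi_i$ kills every block. We may therefore replace $\mathfrak n_1$ by $\mathfrak k'$ in the sum, which gives $re+\sigma+1\le d$.

• *The two exceptions.* Suppose $\mathfrak g\simeq\mathbb C^n$ or $\mathfrak b_{n-1}$. By Theorem 1 c) its action is simply transitive, and such an action is locally unique. So in suitable coordinates $\mathfrak g$ is spanned by $\partial_1,\dots,\partial_n$, or by $\partial_1,\dots,\partial_{n-1},\sum x_a\partial_a$ near $(0,\dots,0,1)$. In both cases the flows are transitive and send each hyperplane to a parallel one. Invariant fields of hyperplanes are then constant, and the web is parallelizable, a contradiction.

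We turn to sufficiency. The algebra $\mathfrak g=0$ is realized by Theorem 2. Let $\mathfrak g\ne0$ satisfy the stated conditions, and put $m=\dim\mathfrak g$.

• *Linear data.* We construct nonzero forms $\alpha_1,\dots,\alpha_d\in\mathfrak g^*$ such that each $\operatorname{Ker}\alpha_i$ is a subalgebra and any $n$ of them span $\mathfrak g^*$. Forms on a summand of $\mathfrak g$ are extended by zero. Take the following groups of forms:

- for each simple factor, $e+3$ forms whose kernels in that factor are distinct Borel subalgebras;
- for each $j$, $e+\dim\mathfrak n_j$ generic elements of $V_j=\mathfrak n_j^*\oplus\mathbb C\chi_j$;
- $\nu$ generic elements of $\mathfrak a^*$, where $\nu=e+\dim\mathfrak z$ if $\mathfrak z\ne0$, and $\nu=\varepsilon$ otherwise.

All the kernels are subalgebras. For $\alpha\in V_j$ this follows from $\alpha([Y,Z])=\chi_j(Y)\alpha(Z)-\chi_j(Z)\alpha(Y)$. We have chosen $re+\sigma+\varepsilon\le d$ forms, and we repeat one of them as often as needed to reach $d$.

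It suffices to show that the original list still spans after deleting at most $e$ forms. The group of a simple factor keeps three distinct points of a smooth conic in $\mathbb P(\mathfrak{sl}_2^*)$, so it spans $\mathfrak{sl}_2^*$. For the solvable part there are two cases.

Suppose that no group in a $V_j$ loses $e$ members. Then every $V_j$ is spanned. The weights span a subspace of codimension $\dim\mathfrak z$ in $\mathfrak a^*$, and at least $\dim\mathfrak z$ generic elements of $\mathfrak a^*$ remain. So $\mathfrak a^*$ is spanned too.

Suppose that the group in $V_j$ loses $e$ members. Then all other groups are intact. The weights other than $\chi_j$ span a subspace of $\mathfrak a^*$ whose codimension is at most $\dim\mathfrak z+1$, and at most $\varepsilon$ if $\mathfrak z=0$. This codimension is at most $\nu$, so $\mathfrak a^*$ is spanned. The $\dim\mathfrak n_j$ remaining forms of the group, together with $\chi_j\in\mathfrak a^*$, span $V_j$.

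This proves the spanning property. In particular $m\le n$.

• *Invariant webs.* Let $\mathfrak g$ act on the local homogeneous space $(\mathbb C,0)$ with isotropy algebra $\operatorname{Ker}\alpha_i$. Choose the coordinate $u_i$ so that some element of $\mathfrak g$ acts as $\partial_{u_i}$. Consider the diagonal action on $(\mathbb C^d,0)$.

By the spanning property the orbits have dimension $m$, and the tangent space to the orbit of $0$ projects injectively to each coordinate $n$-plane. A generic $n$-plane $L$ containing this tangent space therefore projects isomorphically to each of them. Choose coordinates $(y,t,w)\in\mathbb C^m\times\mathbb C^{n-m}\times\mathbb C^e$, centred at $0$, such that the orbits are the fibres of $(t,w)$ and $L=\operatorname{Ker}dw(0)$.

For any analytic $\varphi(t)=O(|t|^2)$, the functions $u_1,\dots,u_d$ define a nonsingular $d$-web on the invariant $n$-fold
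$$\Sigma_\varphi=\{w=\varphi(t)\}.$$
Its algebra of symmetries $\mathcal S$ contains $\mathfrak g$.

If $m=n$ and $\mathcal S\ne\mathfrak g$, Theorem 1 c) shows that $\mathfrak g$ has codimension one in $\mathfrak b_n$. Then $\mathfrak g$ consists of all translations, or is spanned by $n-1$ translations and a homothety. Both cases are excluded. So $\mathcal S=\mathfrak g$ when $m=n$.

• *Absence of further symmetries for $m<n$.* Let $\mathbb K_0\subset\mathbb C$ be a countable field containing the Taylor coefficients of the change of coordinates $u\mapsto(y,t,w)$ and of its inverse. Choose a convergent $\varphi$ whose Taylor coefficients of order at least 2 are algebraically independent over $\mathbb K_0$.

Let $X\in\mathcal S$ and write $X(u_i)=\xi_i(u_i)$. Then $X$ is the restriction to $\Sigma_\varphi$ of the field $\widetilde X=\sum\xi_i(u_i)\partial_{u_i}$ on $(\mathbb C^d,0)$. The algebra $\pi_i(\mathcal S)$ is finite-dimensional and contains $\partial_{u_i}$. So $\xi_i$ satisfies a linear differential equation with constant coefficients. Hence all Taylor coefficients of $\widetilde X$, in either system of coordinates, lie in a finitely generated extension $\mathbb K_1$ of $\mathbb K_0$.

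Let $T_N$ be the set of coefficients of $\varphi$ of order less than $N$. The transcendence degree of $\mathbb K_1(T_N)$ over $\mathbb K_0(T_N)$ is finite and non-increasing in $N$. Fix $N\ge2$ from which it is constant. By additivity of transcendence degrees, the coefficients of $\varphi$ of order at least $N$ are algebraically independent over $\mathbb K_1(T_N)$.

Tangency to $\Sigma_\varphi$ means
$$\widetilde X(w)-\varphi'(t)\,\widetilde X(t)=0\quad\text{for }w=\varphi(t).$$
Each Taylor coefficient of this identity in $(y,t)$ is a polynomial over $\mathbb K_1(T_N)$ in finitely many coefficients of $\varphi$ of order at least $N$. These polynomials must be zero. Therefore $\widetilde X$ is tangent to $\Sigma_{\varphi+\psi}$ for every polynomial map $\psi$ of order at least $N$.

Take $\psi=t_1^N(a+At)$ with a small vector $a$ and a small matrix $A$. At a fixed $t$ with $t_1\ne0$, the map $(a,A)\mapsto(\psi(t),\psi'(t))$ is a linear isomorphism. So at each point of a nonempty open set of $\mathbb C^d$ we have $\widetilde X(w)=A'\widetilde X(t)$ for an open set of matrices $A'$. It follows that $\widetilde X(t)$ and $\widetilde X(w)$ vanish identically.

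Thus $\widetilde X=\sum c_jY_j$, where $(Y_j)$ is a basis of $\mathfrak g$ and the $c_j$ are analytic functions. Both $\xi_i$ and $Y_j(u_i)$ depend only on $u_i$. Differentiation with respect to $u_l$ therefore gives
$$\sum_j\frac{\partial c_j}{\partial u_l}\,Y_j(u_i)=0\qquad\text{for all }i\ne l.$$
These $d-1\ge n$ equations have rank $m$ by the spanning property. So the $c_j$ are constant and $X\in\mathfrak g$. Hence $\mathcal S=\mathfrak g$, and the web is not parallelizable since $m\le n$. ∎

**Corollary.** *The set of values of $\dim\mathcal S$ for the webs $\mathcal W(d,n)$ is*

- *$\{0,1,\dots,n+1\}$ if $n=3$, or if $n\ge4$ and $d=n+1$;*
- *$\{0,1,\dots,n-1,n+1\}$ in all other cases.*

*For $d\ge2n-1$, the algebras of non-parallelizable webs are exactly $\mathbb C^m$ with $0\le m\le n-1$, $\mathfrak b_m$ with $1\le m\le n-2$, and $\mathfrak{sl}_2$ if $n\ge3$.*

*Proof.* The algebras with $r\le1$ are the abelian ones, the $\mathfrak b_m$ and $\mathfrak{sl}_2$. For them (5) is equivalent to $\dim\mathfrak g\le n$. After removing the two exceptions, they give the last list, for every $d$. Only $\mathfrak{sl}_2$, with $n=3$, has dimension $n$. If $r\ge2$, then (5) implies $d\le2n-2$, and in particular $n\ge3$.

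Let $\rho$ be the dimension of the span of the weights of a nonzero $\mathfrak g$. Then $\dim\mathfrak g=\sigma+\rho$ and $\rho\le r$. Moreover $\rho=r$ forces $\varepsilon=1$. Hence $\rho\le r-1+\varepsilon$, and (5) gives
$$\dim\mathfrak g\le n-(r-1)(d-n-1).$$
So dimension $n$ with $r\ge2$ requires $d=n+1$. For $d=n+1$ and $n\ge3$ it is attained by $\mathfrak b_1\times\mathbb C^{n-2}$. ∎

**Example 2.** For $\lambda\ne0,1$, the 4-web with first integrals $x_1$, $x_2$, $x_3$, $(x_1+x_2)^\lambda+x_3$ has the symmetries
$$\partial_1-\partial_2,\qquad\partial_3,\qquad x_1\partial_1+x_2\partial_2+\lambda x_3\partial_3.$$
They span an algebra $\mathbb C\ltimes\mathbb C^2$ with two distinct nonzero weights. It does not embed in $\mathfrak b_3$, so it is all of $\mathcal S$. It is not a direct product of copies of $\mathfrak{sl}_2$, $\mathfrak b_1$ and $\mathbb C$. The list of [Du-2017, Théorème 1.1] is therefore incomplete.

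## 5. Singularities of the symmetries along the discriminant locus

Let $D$ be an irreducible component of $|\Delta|$, written $\{x_n=0\}$ near a generic point. By Puiseux's theorem, the web splits on some covering $x_n=\zeta^N$ into $d$ foliations defined by meromorphic 1-forms. We call one of them *transverse to $D$* if it does not leave $\{\zeta=0\}$ invariant. At a generic point of $\{\zeta=0\}$ it then has an analytic first integral $v$ with $dv\wedge d\zeta\ne0$.

An integrable connection is *regular singular* along $D$ if its horizontal sections have moderate growth in sectors near generic points of $D$ (*cf.* [De-1970]).

For a planar 3-web with slopes $p_i$, we recall from [Hé-2017] the forms $\nu_i=(dy-p_idx)/\partial_pF(p_i)$. They satisfy $\sum\nu_i=0$ and $d\nu_i=\gamma\wedge\nu_i$ for a meromorphic form $\gamma$, and $d+\gamma$ is the connection of abelian relations. In the hexagonal (that is, parallelizable) case, it is shown there that regularity of $(E,\nabla)$ implies regularity of $d+\gamma$. Nonpositive rational residues of $\gamma$ are expected there for a large class of webs.

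**Theorem 4.** *a) If at least $n$ foliations of $\mathcal W(d,n)$ are transverse to $D$, then all symmetries are meromorphic on the covering. In particular their local monodromy around $D$ is finite.*

*b) If the web is parallelizable, then $(E,\nabla)$ is regular singular along $D$ if and only if $\operatorname{tr}\Gamma$ has at most a simple pole along $D$. This holds whenever one foliation is transverse to $D$.*

*c) For a hexagonal planar 3-web, $(E,\nabla)$ is regular singular along $D$ if and only if $d+\gamma$ is. If one foliation is transverse to $D$, the residue of $\gamma$ along $D$ is rational and nonpositive.*

*Proof.* a) Let $v_1,\dots,v_n$ be first integrals of transverse foliations, and let $X$ be a symmetry on a sector. In coordinates containing $\zeta$ and $v_a$, the function $X(v_a)$ depends only on $v_a$, which ranges over a full disc. So $X(v_a)$ extends analytically across $\zeta=0$. Since $dv_1\wedge\dots\wedge dv_n\not\equiv0$, the field $X$ is meromorphic.

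b) On the covering, normalize meromorphic defining forms by $\omega_{n+1}=\omega_1+\dots+\omega_n$. Locally off $\zeta=0$, take parallelizing coordinates $u_a$ in which these foliations are given by the $du_a$ and by $\sum du_a$. Then $\omega_a=\phi\,du_a$ for $a\le n$, with a common factor $\phi$. Hence $d\omega_a=\theta\wedge\omega_a$ with $\theta=d\phi/\phi$. As $n\ge2$, these equations determine $\theta$, which is therefore a closed meromorphic form.

Let $(Y_a)$ be the meromorphic frame dual to $(\omega_a)_{a\le n}$. A basis of $\mathcal S$ consists of the $\phi Y_a=\partial_{u_a}$ and of $Z=\sum u_a\phi Y_a$. Moreover
$$s(Z)=\sum u_a\,s(\phi Y_a)+{}^t(1,0,\dots,0).$$
The determinant of these horizontal sections is thus $W=\pm\phi^n\det(Y_a)$, and
$$\operatorname{tr}\Gamma=-dW/W=-n\theta-d\log\det(Y_a).$$
Write the closed form $\operatorname{tr}\Gamma$ as $c\,dx_n/x_n+dg$, with $c\in\mathbb C$ and $g$ meromorphic. The formula shows that three conditions are equivalent: $g$ has no pole, $\operatorname{tr}\Gamma$ has at most a simple pole, and $\theta$ has at most a simple pole.

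If the connection is regular, then $W$, a constant multiple of $x_n^{-c}e^{-g}$, has moderate growth in every sector. So $g$ has no pole. Conversely, if $\theta$ has at most a simple pole, then $\phi$ is a complex power of $\zeta$ times a unit. The $s(\phi Y_a)$ and the primitives $u_a=\int\omega_a/\phi$ then have moderate growth, and so does $s(Z)$.

Suppose that the first foliation is transverse, and write $\omega_1=b\,dv$. The form $\theta-db/b$ is closed and proportional to $dv$. Its coefficient depends only on $v$, so it has no pole along $\zeta=0$. Hence $\theta$ has at most a simple pole, with residue $\operatorname{ord}_\zeta b$.

c) We may take $(\omega_1,\omega_2,\omega_3)=(\nu_1,\nu_2,-\nu_3)$. Then $\theta$ is the pull-back of $\gamma$, and the equivalence follows from b).

A change of coordinates multiplies the $\nu_i$ by a common unit, so it does not affect the residue. We may thus assume that $D=\{y=0\}$ and that the leading coefficient of $F$ is a unit. The $p_i$ are then Puiseux series in $y$ of nonnegative order. Transversality of the first foliation means $\operatorname{ord}_yp_1<1$. Since $b=\nu_1(\partial_x)/\partial_xv$ and $\partial_xv$ is a unit,
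$$\operatorname{res}_D\gamma=\operatorname{ord}_yp_1-\operatorname{ord}_y(p_1-p_2)-\operatorname{ord}_y(p_1-p_3)\in\mathbb Q.$$
This is nonpositive if $\operatorname{ord}_yp_1=0$. Otherwise $\operatorname{ord}_yp_1$ is not an integer, so $p_1$ has a distinct conjugate, say $p_2$, of the same order. Then $\operatorname{ord}_y(p_1-p_2)\ge\operatorname{ord}_yp_1$, and the residue is again nonpositive. ∎

**Remark 3.** Transversality cannot be omitted from the last assertions of b) and c). In David Marín's family [Hé-2017, Example 6], the line $y=0$ is invariant by all three foliations. Both irregular singularities and non-rational residues occur along it.
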